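# Sharp iterated-logarithm regret bounds for LinUCB on fixed action sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case regret of LinUCB on fixed action sets in $\mathbb R^d$, for long horizons and conditionally sub-Gaussian noise. At any fixed confidence level, a radius of order $\sqrt{d\log(d\log n)}$ is valid for the data that the algorithm itself collects, and its elliptical potential carries no logarithm. The regret is therefore
$$O\big(d\sqrt{n\log(d\log n)}\big)$$
on every compact action set, uniformly in time, in place of the classical $O(d\sqrt n\log n)$. The iterated logarithm is necessary. When $d\ge5$ and $\log n$ exceeds a fixed power of $d$, every deterministic nondecreasing sequence of radii, each at least one, incurs regret at least of order $d\sqrt{n\log\log n}$ on some instance, with probability at least $3/4$. Optimally tuned LinUCB thus misses the minimax rate by a factor of exact order $\sqrt{\log\log n}$. The potential argument also removes the factor $\log^2m$ from the leading term in the regret of ESCB for combinatorial semi-bandits.

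## 1. Introduction

Let $\mathcal A$ be a compact subset of the unit ball of $\mathbb R^d$, and let $\theta$ be an unknown point of that ball. In round $t$, a learner selects $a_t\in\mathcal A$ and observes $\langle a_t,\theta\rangle+\eta_t$, where $\eta_t$ is conditionally $1$-sub-Gaussian. Write
$$\Delta(a)=\max_{a'\in\mathcal A}\langle a'-a,\theta\rangle,\qquad R_n=\sum_{t\le n}\Delta(a_t),\qquad V_n=I+\sum_{t\le n}a_t\otimes a_t,$$
and let $\hat\theta_n$ be the ridge estimate with unit regularisation. Given radii $(\beta_t)$, LinUCB [1, 5, 19] selects a maximiser of the index
$$U_t(a)=\langle a,\hat\theta_{t-1}\rangle+\beta_t\|a\|_{V_{t-1}^{-1}}.$$

Abbasi-Yadkori, Pál and Szepesvári [1] prove that $R_n=O(d\sqrt n\log n)$ at any fixed confidence level. The quantity $\log\det V_n$ enters their proof twice: in the self-normalised inequality that sets the radius, and in the elliptical potential lemma that sums the widths. Both steps are tight for general sequences of actions [14, 16, 20]. On a fixed action set, however, the minimax rate is $d\sqrt n$. The lower bound is classical [5, 18], and phased elimination was recently shown to attain it [2]. That paper asks whether an algorithm of LinUCB type can do the same; the logarithmic gap is also highlighted in [3].

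We settle the size of this gap for LinUCB itself. With radii of order $\sqrt{L_t}$, where
$$L_t=y+d\log\big(ed\log(t+2)\big),$$
we show that $R_n=O(\sqrt{dnL_n})$ for all $n$ with probability at least $1-e^{-y}$ (Theorem 1). Nothing is assumed about the geometry of $\mathcal A$.

In the other direction, suppose that $\beta_n^2$ is at most a small multiple of $d\log\log n$. Then there is a finite action set on which LinUCB, with probability at least $3/4$, never plays the optimal action and has regret at least $n^{9/10}$ (Theorem 3). Larger radii explore too much. For long horizons, the best guarantee at confidence $1-e^{-y}$ therefore has exact order
$$\sqrt{dn\,(y+d\log\log n)}$$
(Corollary 4). The upper-bound argument also applies to semi-bandit feedback (Proposition 2).

## 2. Preliminaries

We fix conventions and state the two classical results used in the proofs.

*2.1. Notation.* Write $a\otimes a=aa^{\mathsf T}$ and $\|a\|_V^2=\langle a,Va\rangle$. The letters $c,C$ denote positive universal constants that may change between occurrences.

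An *instance* consists of $\mathcal A$, $\theta$ and a noise process adapted to a filtration $(\mathcal F_t)$, with $\mathbb E[e^{s\eta_t}\mid\mathcal F_{t-1}]\le e^{s^2/2}$ for all $s\in\mathbb R$. Actions and radii are predictable, and ties may be broken by any rule. With $M_n=\sum_{t\le n}\eta_ta_t$ and $G_n=V_n-I$,
$$\hat\theta_n-\theta=V_n^{-1}(M_n-\theta).\tag{1}$$

*2.2. Self-normalisation and optimal design.* For every deterministic $H\succ0$ and $y\ge0$, the method of mixtures ([7]; [1, Thm. 1]) gives
$$\mathbb P\Big(\exists n:\ \|M_n\|^2_{(H+G_n)^{-1}}>2y+\log\det(I+H^{-1}G_n)\Big)\le e^{-y}.\tag{2}$$

If $\mathcal B$ is compact and spans $\mathbb R^d$, the Kiefer–Wolfowitz theorem [15] gives a probability measure $\pi$ on $\mathcal B$ such that $\Sigma=\int b\otimes b\,\pi(\mathrm db)$ is positive definite and
$$b\otimes b\preceq d\,\Sigma\qquad\text{for all }b\in\mathcal B.\tag{3}$$

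## 3. Upper bounds on fixed action sets

This section states the upper bound, compares it with earlier work and extends it to semi-bandits.

**Theorem 1.** *There is a universal constant $C_0$ with the following property. Let $y\ge0$, and let $(\beta_t)$ be predictable and nondecreasing with $\beta_t\ge C_0\sqrt{L_t}$. On every instance, with probability at least $1-e^{-y}$, for all $n\ge1$,*
$$\|\hat\theta_n-\theta\|_{V_n}\le\beta_n/2\qquad\text{and}\qquad R_n\le54\,\beta_n\sqrt{dn}.$$
*If every nonzero gap is at least $\Delta_{\min}$, then on the same event $R_n\le240\,d\beta_n^2/\Delta_{\min}$.*

The proof is given in Section 5. Every action that LinUCB will play later is already available now, and so cannot currently have much larger width than the action selected. This removes the logarithm from the potential. It also keeps $V_n$ within a factor polynomial in $d$, $\beta_n$ and $\log n$ of one of a few deterministic matrices, which we use as the regulariser in (2).

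**Remark (Expected regret).** Taking $y=\log n$ and the smallest permitted radii gives
$$\mathbb ER_n=O\big(\sqrt{dn\log n}+d\sqrt{n\log(d\log n)}\big).$$

*3.1. Comparison with related bounds.* When action sets change with time, Li, Wang and Zhou [20] show that expected regret of order $d\sqrt{n\log n}$ is unavoidable. Their construction rests on the tightness of the elliptical potential lemma in that setting.

For the Euclidean ball, Fan, Tan and Wei [10] describe the spectrum of $V_n$ under LinUCB with a projected estimate, and obtain an error bound with $\sqrt{\log\log n}$ dependence on the horizon. Spherical action sets are also treated in [12]. Ben Yahmed, Abeille, Janz and Calauzènes [3] study LinUCB without valid confidence sets, working up to iterated-logarithm factors. Liu, Tan and Xu [21] identify optimal-design limits for its allocation in a small-gap regime. Theorem 1 is non-asymptotic and has the same constants for all compact action sets.

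*3.2. Combinatorial semi-bandits.* In this subsection, $\mathcal A\subseteq\{0,1\}^d$. Each action contains at most $m$ items, and each item belongs to some action. The outcome vectors are i.i.d., with independent $[0,1]$-valued coordinates and mean $\theta$. The learner observes the outcomes of the selected items.

The ESCB algorithm [4] first spends at most $d$ rounds observing every item. It then maximises
$$\langle a,\hat\theta\rangle+\beta\Big(\sum_{i\in a}1/N_i\Big)^{1/2},$$
where $\hat\theta_i$ is the mean of the $N_i$ observations of item $i$. Let $\Delta_i$ be the least positive gap of an action containing $i$, with $\Delta_i=\infty$ if there is none.

**Proposition 2.** *With $\beta^2=16\{\log(n|\mathcal A|)+m\log(2\log_2(2n))\}$, ESCB satisfies*
$$\mathbb ER_n\le180\,\beta^2\sum_{i=1}^d\frac1{\Delta_i}+3dm^2.$$

The coefficient of $\log n$ is thus $O(d/\Delta_{\min})$, which is optimal in the worst case, since ordinary bandits are included. The corresponding bounds carry an extra factor $\sqrt m$ in [4], $\log^2m$ in [6] and, for a Thompson sampler, $\log m$ in [23].

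## 4. Necessity of the iterated logarithm

The next theorem shows that the radius in Theorem 1 has the smallest possible order.

**Theorem 3.** *There are universal $c,C>0$ with the following property. Let $d\ge5$ and $\log n\ge d^C$. Let $1\le\beta_1\le\dots\le\beta_n$ be deterministic, with $\beta_n^2\le c\,d\log\log n$. Then there is an instance with finitely many actions on which, with probability at least $3/4$, LinUCB does not play the optimal action in the first $n$ rounds and $R_n\ge n^{9/10}$.*

The proof is given in Section 6. Least squares is known to acquire a large bias when covariates are chosen nearly orthogonal to its current error [14, 16]. Here that choice has to be made by LinUCB, from a set fixed in advance. We first find a sequence of menus on which the greedy rule makes it. We then add two coordinates that act as a clock, and cause LinUCB to follow the greedy rule through these menus in order.

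Let $\mathfrak R(n,d,y)$ be the infimum of all $x$ for which some deterministic nondecreasing radii with $\beta_1\ge1$ give $\mathbb P(R_n>x)\le e^{-y}$ on every instance.

**Corollary 4.** *For $d\ge5$, $\log n\ge d^C$ and $1\le y\le\sqrt n$,*
$$c\sqrt{dn(y+d\log\log n)}\le\mathfrak R(n,d,y)\le C\sqrt{dn(y+d\log\log n)}.$$

*Proof.* The upper bound follows from Theorem 1, since $d\le\log n$. For the lower bound, put $n'=\lceil n/2\rceil$ and $b^2=c\max\{y,d\log\log n\}$, with $c$ small.

Suppose that $\beta_{n'}\ge b$. Take $\mathcal A=\{0,e_1,\dots,e_d\}$, no noise, and $\theta=-\delta(1,\dots,1)$, where $\delta=b\sqrt{d/(2n)}$. Then $\|\theta\|\le1$. In each round from $n'$ to $n$, some $e_i$ has been played $N\le n/d$ times, and its index exceeds $b/\sqrt{N+1}-\delta\ge0$. The optimal action $0$ is therefore not selected, and $R_n\ge n\delta/2$.

Suppose instead that $\beta_{n'}<b$. Then either Theorem 3 applies at horizon $n'$, or $\beta_{n'}^2<cy$. In the latter case, take $\mathcal A=\{0,e_1\}$, $\theta=e_1$ and standard Gaussian noise. The event $\eta_1<-3\beta_{n'}$ has probability at least $e^{-9\beta_{n'}^2}>e^{-y}$, and on it $e_1$ has negative index in rounds $2,\dots,n'$. In both cases $R_n\ge cn^{9/10}$ with probability greater than $e^{-y}$, which suffices. ∎

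Phased elimination has regret $O(d\sqrt n)$ at any fixed confidence level, by [2] and Markov's inequality. Corollary 4 therefore separates LinUCB from the minimax rate. The earlier negative result of Lattimore and Szepesvári [17] concerns instance-wise asymptotic optimality.

**Remark (Scope).** The instance in Theorem 3 depends on $n$ and on the radii. Its noise is conditionally sub-Gaussian, as in [1] and Theorem 1, but has a history-dependent variance. We do not prove the lower bound for i.i.d. Gaussian noise or for data-dependent radii. Nor do we show that the $\log d$ in Theorem 1 is needed at short horizons.

## 5. Proofs of the upper bounds

*5.1. A counting lemma.* The following lemma refines the elliptical potential count [11]. The use of determinants to analyse greedy and weakly greedy selection is familiar from optimal design and approximation theory [8, 22].

**Lemma 5.** *Let $V_0\succ0$ and $V_t=V_{t-1}+A_t$ with $A_t\succeq0$. Let $\mathcal T$ be a finite set of rounds with first element $s$, let $G=\sum_{t\in\mathcal T}A_t$ have rank at most $r$, and let $0<w\le1$. If*
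$$\operatorname{tr}(V_{t-1}^{-1}A_t)\ge w^2/4\quad\text{and}\quad\operatorname{tr}(V_{s-1}^{-1}A_t)\le81w^2\qquad\text{for all }t\in\mathcal T,$$
*then $|\mathcal T|\le40r/w^2$.*

*Proof.* Add the matrices $A_t$, $t\in\mathcal T$, to $V_{s-1}$ in order. The matrix to which $A_t$ is added is at most $V_{t-1}$. Since $\det(I+B)\ge1+\operatorname{tr}B$ for $B\succeq0$, each addition multiplies the determinant by at least $1+w^2/4\ge(5/4)^{w^2}$. With $z=|\mathcal T|w^2/r$, the arithmetic–geometric mean inequality gives
$$(5/4)^{rz}\le\det(I+V_{s-1}^{-1}G)\le(1+81z)^r.$$
This fails for $z\ge40$. ∎

*5.2. Proof of Theorem 1.* Write $w_t(a)=\|a\|_{V_{t-1}^{-1}}$ and $w_t=w_t(a_t)\le1$. Call round $t$ *regular* if $|\langle a,\hat\theta_{t-1}-\theta\rangle|\le\beta_tw_t(a)/2$ for all $a\in\mathcal A$. In such a round, $U_t(a)\le U_t(a_t)$ gives
$$\Delta(a_t)+\tfrac12\beta_tw_t(a)\le\Delta(a)+\tfrac32\beta_tw_t.$$
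In particular,
$$\Delta(a_t)\le\tfrac32\beta_tw_t,\qquad w_t(a)\le3w_t+2\Delta(a)/\beta_t\quad(a\in\mathcal A).\tag{4}$$

If $s,t$ are regular, $\beta_t\le2\beta_s$ and $w_s,w_t\le w$, then (4) gives $w_s(a_t)\le9w$. By Lemma 5, for every $\beta>0$ and $w\le1$,
$$\#\{t\text{ regular}:\ \beta/2\le\beta_t\le\beta,\ w/2<w_t\le w\}\le40d/w^2.\tag{5}$$

*The confidence bound.* For integers $i\ge1$ and $j\ge0$, let $\mathcal B_{ij}$ be the union of the unit ball and the sets
$$\big\{2^ka:\ a\in\mathcal A,\ \Delta(a)\le\tfrac32\sqrt d\,2^{i-k}\big\},\qquad0\le k\le j.$$
Let $\Sigma_{ij}$ be given by (3) for this set, and put $H_{ij}=\Sigma_{ij}/(36\cdot4^i)$. These matrices are deterministic. Apply (2) to each of them, at level
$$y_{ij}=y+\log\{i(i+1)(j+1)(j+2)\}.$$
We work on the event, of probability at least $1-e^{-y}$, on which none of these bounds is violated. This allows the regulariser to be chosen after seeing the data, as is done for scalar regularisers in [13, Sec. 4].

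We prove $\|\hat\theta_n-\theta\|_{V_n}\le\beta_n/2$ by induction. Round one is regular because $\beta_1\ge2$, and the bound at time $n$ makes round $n+1$ regular. Assume therefore that rounds $1,\dots,n$ are regular.

Let $i\ge1$ be least with $\beta_n\le2^i\sqrt d$, so that $i\le\beta_n/\sqrt d$. Define the level of round $t$ as the largest $k\le\lceil\log_4n\rceil$ with $w_t\le2^{-k}$. Let $j$ be the largest level attained up to time $n$.

At most $40id4^k$ of these rounds have level $k$. For $k<\lceil\log_4n\rceil$ this follows from (5), and otherwise from $n\le4^k$. By (4), a round of level $k$ has $2^ka_t\in\mathcal B_{ij}$. Hence (3) gives
$$G_n\preceq40i(j+1)d^2\,\Sigma_{ij}=1440\,i4^i(j+1)d^2\,H_{ij}.$$

Next apply the second inequality of (4) at a round of level $j$. Since $\beta_t\ge\sqrt d$, it gives $\|b\|_{V_n^{-1}}\le6\cdot2^i$ for every $b\in\mathcal B_{ij}$. Thus $\operatorname{tr}(V_n^{-1}H_{ij})\le1$, and so $H_{ij}+G_n\preceq2V_n$. By (1) and (2),
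$$\|\hat\theta_n-\theta\|_{V_n}^2\le2+8y_{ij}+4d\log\{1+1440\,i4^i(j+1)d^2\}\le C(L_n+di).$$
Now $L_n\le\beta_n^2/C_0^2$ and $di\le\sqrt d\,\beta_n\le\beta_n^2/C_0$. For large $C_0$, this closes the induction.

*The regret bounds.* Consider the rounds $t\le n$ with $\beta/2<\beta_t\le\beta$. Summing (5) over $w=2^{-k}$ shows that those with $w_t\ge w_0$ have total width at most $80d/w_0$. By (4), these rounds together contribute regret at most
$$\tfrac32\beta\inf_{w_0>0}\{nw_0+80d/w_0\}\le27\beta\sqrt{dn}.$$
Under the gap assumption, only rounds with $w_t\ge2\Delta_{\min}/(3\beta)$ contribute, which gives $180d\beta^2/\Delta_{\min}$. Summing over $\beta=\beta_n,\beta_n/2,\dots$ proves both bounds. ∎

*5.3. Proof of Proposition 2.* For each $a\in\mathcal A$, apply (2) to the observations of its items, revealed one at a time. Use every diagonal $H$ whose entries are powers of two in $[1,n]$, and take $y=\log(n|\mathcal A|)+m\log\log_2(2n)$.

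After initialisation, some such $H$ satisfies $H_{ii}\le N_i\le2H_{ii}$ for all $i\in a$. Hence, with probability at least $1-1/n$,
$$\sum_{i\in a}N_i(\hat\theta_i-\theta_i)^2\le4y+2m\log3\le\beta^2/4$$
for all actions and all subsequent rounds up to $n$. By Cauchy–Schwarz these rounds are regular, with $w_t(a)^2=\sum_{i\in a}1/N_i$, and (4) holds.

Apply Lemma 5, with $V=\operatorname{diag}(N_i)$ and $A_t=\operatorname{diag}(a_t)$, to the suboptimal rounds with $2^{-k-1}<w_t\le2^{-k}$. These involve only the $d_k$ items with $\Delta_i\le\frac32\beta2^{-k}$. Summed over $k\ge0$, their regret is at most
$$\sum_k60\beta\,2^kd_k\le180\beta^2\sum_i1/\Delta_i.$$
A round with $w_t>1$ selects an item with $N_i<m$, so there are at most $dm$ such rounds. These rounds, the initialisation and the exceptional event each cost at most $dm^2$. ∎

## 6. Proof of the lower bound

We reduce Theorem 3 to two lemmas about a greedy process.

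*6.1. Programmes and runs.* A *programme of size $\Lambda$* in $\mathbb R^D$ is a list of at most $\Lambda$ phases. Each phase has a fixed finite *menu* of vectors of norm at most $\Lambda$, and a fixed *nominal weight* $\omega\in[\Lambda^{-1},\Lambda]$. When a phase begins, the programme uses the past either to declare it *silent*, or to assign it an interval $[\zeta_-,\zeta_+]$. This interval has $\zeta_-<0<\zeta_+$ and length in $[\Lambda^{-1},\Lambda]$.

A *run* maintains a pair $(W,S)$, initially $(I,0)$, and the estimate $\xi=W^{-1}S$. Each phase consists of finitely many steps. A step selects $u$ from the menu, adds $w\,u\otimes u$ to $W$ for some weight $w>0$, and adds $\delta u$ to $S$ for some $\delta\in\mathbb R$. Write $\zeta$ for the running sum of the $\delta$ within the phase. With $K=7500$, we require the following.

- **(R1)** Each selected $u$ maximises $\langle u,\xi'\rangle$ over the menu, for some $\xi'$ with $\|\xi'-\xi\|\le1/\Lambda$.
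- **(R2)** The total weight of the phase lies in $[\omega,K\omega]$.
- **(R3)** In a silent phase, every $\delta$ is zero. Otherwise, $\zeta$ stays in $[\zeta_-,\zeta_+]$. Say that the phase *misses* if it selects one vector throughout and ends with $\zeta_-<\zeta<\zeta_+$. Given the past at the start of the phase, the final $\zeta$ has mean zero, and the probability of a miss is at most $C(\zeta_+-\zeta_-)^2/\omega$.

**Lemma 6 (Bias).** *Let $m\ge1$, $k\ge2$ and $\Lambda\ge Cm^3e^{Ck}$. There is a programme of size $\Lambda$ in $\mathbb R^{2m+1}$ every run of which ends, with probability at least $3/4$, in a state satisfying*
$$\langle e_1,\xi\rangle\ge c,\qquad\|e_1\|_{W^{-1}}^2\le\frac1{m(k-1)}.$$

**Lemma 7 (Simulation).** *Fix a programme of size $\Lambda\ge C$ in $\mathbb R^D$. Let $t_0\ge1$ be an integer with $t_1:=t_0\lceil\exp(\Lambda^{120})\rceil\le n$. Let $1\le\beta_1\le\dots\le\beta_n\le\Lambda$ be deterministic, with $\beta_{t_1}\le2\beta_{t_0}$. There is an instance in $\mathbb R^{D+2}$, with finitely many actions, a unique optimal action and all other gaps at least $1/t_1$, on which LinUCB generates a run of the programme. The optimal action is not played by round $n$ if the final state of this run satisfies*
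$$\langle e_1,\xi\rangle>\Lambda^{-1}+2\beta_n\|e_1\|_{W^{-1}}.\tag{6}$$

The lemmas are proved in Appendices A and B.

*6.2. Proof of Theorem 3.* Put
$$\Lambda=(\log n)^{1/240},\qquad m=\lfloor(d-3)/2\rfloor\ge d/6,\qquad k=\lfloor c'\log\log n\rfloor.$$
For small $c'$ and $\log n\ge d^C$, the hypotheses of Lemma 6 hold and $\beta_n\le\Lambda$.

Consider the times $\lceil e^{\sqrt{\log n}}\rceil^i$ for $0\le i\le\lfloor\log_2\Lambda\rfloor+1$. All are at most $n^{1/10}$. Since the radii lie in $[1,\Lambda]$, two consecutive times $t_0,t_1$ satisfy $\beta_{t_1}\le2\beta_{t_0}$.

Apply Lemma 7 to the programme of Lemma 6, and embed the instance in $\mathbb R^d$. If $\beta_n^2\le cd\log\log n$ with $c$ small, then (6) holds with probability at least $3/4$. On that event, $R_n\ge n/t_1\ge n^{9/10}$. ∎

## Appendix A. The biased programme of Lemma 6

Choose universal constants $B$ large, $\epsilon$ small and then $\tau$ small. Let $r=c_0(mk)^{-2}$ with $c_0$ small. Constants implied by $O(\cdot)$ do not depend on these choices. All intervals below are to be multiplied by $\tau$, and we report $S$, $\xi$ and $\zeta$ in units of $\tau$.

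Write the coordinates as $\alpha,x_1,z_1,\dots,x_m,z_m$. We identify vectors with linear forms. In numerical statements, a form is evaluated at $\xi$.

*A.1. The menus.* Fix a block $(x,z)=(x_i,z_i)$. Its *nodes* at level $\ell\ge1$ are the numbers $p=\sum_{1\le j<\ell}\pm\epsilon^j$. The children of $p$ are $p\pm\epsilon^\ell$. With $\nu_\ell=\sum_{1\le j<\ell}\epsilon^{2j}$, define
$$X_p=\frac{x-p\alpha}{\epsilon^\ell},\qquad Z_p=\frac{2px-(p^2+\nu_\ell)\alpha-z}{\epsilon^{2\ell}},\qquad Y_p=X_p+Z_p.$$
The $Z_p$ are tangents to a parabola, so maximising them locates the node nearest to $x/\alpha$. This is the usual lifting of a Voronoi diagram [9].

For a child $p'=p+\sigma\epsilon^\ell$, direct substitution gives
$$\epsilon X_{p'}=X_p-\sigma\alpha,\qquad\epsilon^2Z_{p'}=Z_p+2\sigma X_p-2\alpha.\tag{7}$$
For another node $\tilde p=p+h\epsilon^\ell$ of the same level as $p$,
$$Z_{\tilde p}-Z_p=2hX_p-h^2\alpha,\qquad Y_{\tilde p}-Y_p=2hX_p-(h^2+h)\alpha.\tag{8}$$
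Here $|h|=2/\epsilon$ for the sibling of $p$, and $|h|\ge\epsilon^{-2}$ for every other node. Put $\alpha_0=1/(30K)$. If
$$\alpha\ge\alpha_0\qquad\text{and}\qquad|X_p|\le\alpha/(2\epsilon),\tag{9}$$
then both differences in (8) are at most $-h^2\alpha/4\le-1$.

The programme opens with a phase having menu $\{\alpha\}$, nominal weight $B$ and interval $[-100B,B]$. It then treats the blocks one after another. In each block, it runs the following phases for $\ell=1,\dots,k$, with $p$ ranging over the nodes of level $\ell$.

| Phase | Menu | Nominal weight | Interval |
|---|---|---|---|
| (a) | $\{Z_p\}$ | $1/\epsilon$ | silent |
| (b) | $\{Y_p\}$ | $1$ | silent |
| (c) | $\{Y_p\}$ | $1$ | $[-1,1]$ |
| (d) | $\{Y_p\}$ | $r^{3/2}$ | $[-r,r]$, or silent |

Phase (d) is silent if, when it begins, the last selected node has $|X_p|\ge r/(12K)$.

Menu vectors have norm $O(\epsilon^{-2k})$. For $\Lambda\ge Cm^3e^{Ck}$, the programme therefore has size $\Lambda$. Moreover, (R1) forces the selection of any form that leads the rest of its menu by $r$ at $\xi$. In particular, (9) forces the selection of $p$.

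*A.2. The good event.* We work on the event that:

1. the opening phase ends at $B$;
2. no phase (d) misses;
3. for every $N$, at most half of the first $N$ phases (c) at levels below $k$ miss.

By (R3), the three failure probabilities are at most
$$\tfrac1{101}+O(\tau^2B),\qquad O(mk\sqrt r),\qquad\sum_{N\ge1}2^N(C\tau^2)^{N/2}.$$
Their sum is less than $1/4$.

We show by induction that the run is *orderly*, in the following sense. The four phases of a level select a single node $p$. At the end of (d), $|X_p|\ge r/(13K)$. The next level of the block then selects the child with $\sigma=\operatorname{sign}X_p$.

*A.3. Settled states.* Call a state *settled* if the run has been orderly so far and the current level has completed phase (b).

The estimate $\xi$ minimises $Q(\cdot)=\frac12\|\cdot\|_W^2-\langle S,\cdot\rangle$. Minimising $Q$ over all coordinates except $\alpha$ leaves $\frac12\mathcal I\alpha^2-\mathcal S\alpha$ plus a constant. Then
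$$\langle e_1,\xi\rangle=\mathcal S/\mathcal I,\qquad\|e_1\|_{W^{-1}}^2=1/\mathcal I.$$

In a settled state, consider a block that has reached level $\ell$, and index its selected nodes by level. Level $j$ contributes
$$\tfrac12\omega_jY_j^2+\tfrac12\omega_j'Z_j^2-\zeta_jY_j$$
to $Q$. Here $\omega_j\in[1,3K]$, $\omega_j'\in[1/\epsilon,K/\epsilon]$ and $|\zeta_j|\le2$, and $\omega_j\ge2$ when $j<\ell$. The regulariser contributes $\frac12(\epsilon^2X_1^2+\epsilon^4Z_1^2)$.

Use the coordinates $\alpha$ and $v=(Y_\ell,Z_\ell)$. By (7),
$$X_j=\sigma_j\alpha+\epsilon X_{j+1},\qquad Z_j=\epsilon^2Z_{j+1}-2\sigma_j\epsilon X_{j+1}.$$
Backward induction shows that, for $j<\ell$, the $\alpha$-coefficients of $Y_j$ and $Z_j$ are $\sigma_j+O(\epsilon)$ and $O(\epsilon)$, respectively. Their $v$-coefficients are $O(\epsilon^{\ell-j})$. Summing geometric series, the block contributes
$$\sum_{j<\ell}\Big\{\tfrac12(\omega_j+O(\epsilon))\alpha^2-(\sigma_j\zeta_j+O(\epsilon))\alpha\Big\}+P(\alpha,v),$$
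where
$$P(\alpha,v)=\tfrac12\omega_\ell Y_\ell^2+\tfrac12\omega'_\ell Z_\ell^2-\zeta_\ell Y_\ell+\tfrac12\langle v,Ev\rangle+\langle\phi+\alpha\phi',v\rangle.$$
Here $E\succeq0$, all of $E,\phi,\phi'$ are $O(\epsilon)$, and $\phi=\phi'=0$ if $\ell=1$.

For given $\alpha$, the minimiser of $P$ satisfies
$$Y_\ell=\zeta_\ell/\omega_\ell+O(\epsilon)(1+|\alpha|),\qquad Z_\ell=O(\epsilon)(1+|\alpha|).\tag{10}$$
The coefficients of $\alpha$ and $\alpha^2$ in $\min_vP$ are $O(\epsilon)$, and they vanish if $\ell=1$.

Let $N$ count the selected nodes, over all blocks, whose child has also been selected. Summing over these nodes,
$$\mathcal I=\mathcal I_0+\sum(\omega_j+O(\epsilon)),\qquad\mathcal S=B+\sum(\sigma_j\zeta_j+O(\epsilon)),$$
with $B\le\mathcal I_0\le KB+1$. In particular $|\alpha|\le3$ in every settled state.

By (10) and the rule for $\sigma_j$, it follows that $\sigma_j\zeta_j\ge|\zeta_j|-O(\epsilon)$. On the good event, at least half of the $N$ nodes have $|\zeta_j|\ge1-r\ge1/2$. Consequently,
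$$B+N\le\mathcal I\le4K(B+N),\qquad\tfrac15(B+N)\le\mathcal S\le3(B+N).\tag{11}$$
Thus $\alpha\ge1/(20K)$, while $X_\ell=O(1)$ by (10). Every settled state therefore satisfies (9).

*A.4. The induction.* At level one the menus are singletons, so a settled state is reached after (b). From a settled state, (9) forces the same node $p$ at each step of (c) and (d), and the state remains settled. It remains to check the end of (d), and phases (a) and (b) of the next level.

If a phase uses a single vector $u$, with weight $w$ and sum $\zeta$ so far, then it has moved the estimate by
$$\frac{\zeta-w\langle u,\xi\rangle}{1+w\|u\|_{W^{-1}}^2}\,W^{-1}u,\tag{12}$$
where $W$ and $\xi$ are taken at its start. In a silent phase, the estimate thus moves monotonically along a segment. If $u$ leads its menu by $r$ at both ends of that segment, it leads throughout, and is selected at every step.

*Phase (d).* We have $\|Y_p\|_{W^{-1}}^2\le1$ and $\|Z_p\|^2_{W^{-1}}\le\epsilon$. The point with $(\alpha,Y_p,Z_p)=(0,1,0)$ and all other blocks zero has squared $W$-norm at most $4K$. Hence $\|Y_p\|^2_{W^{-1}}\ge1/(4K)$, and
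$$1/(5K)\le\langle X_p,W^{-1}Y_p\rangle\le2.$$
By (12), a silent phase (d) changes $X_p$ by $O(r^{3/2})$. Any other ends with $\zeta=\pm r$, and changes $X_p$ by at least $r/(6K)$ in absolute value. In either case it ends with $|X_p|\ge r/(13K)$.

*Phase (a) of the next level.* Let $p'$ be the child with $\sigma=\operatorname{sign}X_p$. Initially $X_{p'}=O(1/\epsilon)$. By (7) and (8), $Z_{p'}$ leads its sibling by $4|X_p|/\epsilon^2\ge r$, and every other node by at least one.

Consider the state obtained by giving $Z_{p'}$ a weight $w\in[1/\epsilon,K/\epsilon]$. This replaces $P$ by $\tilde P=P+\frac12wZ_{p'}^2$. At $v=(\sigma\alpha,0)$ we have $Z_{p'}=0$ and $\tilde P=O(1+\alpha^2)$. For every $v$,
$$\tilde P\ge\frac{Z_p^2+Z_{p'}^2}{4\epsilon}-O(1+\alpha^2).$$
So the quadratic $\min_v\tilde P$ has coefficients $O(1)$, and $\mathcal I$ and $\mathcal S$ change by $O(1)$. Since $B$ is large, (11) gives $\alpha_0\le\alpha\le4$.

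The same two bounds on $\tilde P$ show that $Z_p$ and $Z_{p'}$ are $O(\sqrt\epsilon)$ at the minimiser. By (7),
$$X_{p'}=\sigma(\epsilon^2Z_{p'}-Z_p)/(2\epsilon)=O(\epsilon^{-1/2}).$$
Hence (9) holds for $p'$ at the far end of the segment, and $p'$ is selected throughout.

*Phase (b).* It starts in a state satisfying (9) for $p'$. Giving $Y_{p'}$ any weight in $[1,K]$ produces a settled state, which also satisfies (9). So $p'$ is again selected throughout.

This closes the induction. The final state is settled with $N=m(k-1)$, and (11) proves the lemma with $c=\tau/(20K)$. ∎

## Appendix B. The simulation of Lemma 7

*B.1. The instance.* Put $\beta=\beta_{t_0}$, $\gamma=\Lambda^{-8}$ and $q=100$.

Replace each phase by $\lceil2\omega/(\gamma\beta)^2\rceil$ *stages* carrying its menu, followed by one *idle* stage with menu $\{0\}$. There are $J_1\le3\Lambda^{18}$ non-idle stages. Add $J_0=\lceil\Lambda^{52}\rceil$ idle stages at each end of the list, which then has $J\le3\Lambda^{52}$ stages.

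Extend $\mathbb R^D$ by two orthonormal vectors $f$ and $g$. For $u$ in the menu of stage $j$, let
$$b_{j,u}=q^jf+g+\gamma u,\qquad\varepsilon_j=t_0^{-1/2}\Lambda^{-2j^2}.$$
The actions are the vectors $\varepsilon_jb_{j,u}$, the zero vector, and $a_\star=-\varepsilon_{J+1}e_1$. All have norm at most $t_0^{-1/2}$.

Take $\theta=-g/4-\gamma e_1$. Then $a_\star$ has mean $\gamma\varepsilon_{J+1}\ge1/t_1$, and every other action has mean at most zero.

Let $N_j$ be $\varepsilon_j^2$ times the number of plays of stage $j$ so far. Let $s_j$ be $\varepsilon_j$ times the sum of the noise in those plays. A play of $\varepsilon_jb_{j,u}$ from a non-idle stage is read as a step with vector $u$, weight $\gamma^2\varepsilon_j^2$ and $\delta=\gamma\varepsilon_j\eta_t$. Thus $\zeta=\gamma\sum s_j$, summed over the stages of a phase.

Noise occurs only in the first $\lceil\beta^2/(2\varepsilon_j^2)\rceil$ plays of each stage $j$ of a non-silent phase. Each such play has its own independent standard Brownian motion. The noise $\eta_t$ is its value at the first of three times:

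- time one;
- the time at which $|s_j|$ reaches $10^{-4}\beta$;
- the time at which $\zeta$ reaches an endpoint of its interval.

Once a phase selects a second distinct vector, its remaining noise is zero. This noise is conditionally $1$-sub-Gaussian, and it ensures $\|S\|\le\Lambda^3$.

We consider rounds $t\le n$ up to and including the first play of $a_\star$. We write $V$, $M$ and $\hat\theta$ for the values at time $t-1$. Then $W$ is the $\mathbb R^D$-block of $V$, and $S$ is the $\mathbb R^D$-component of $M$.

Say that stage $j$ is *passed* in the first round whose action belongs to none of the stages $1,\dots,j$. Call a round *accurate* if $|\langle e_1,\hat\theta\rangle|\le2\Lambda^3$ and
$$|\langle b,\hat\theta\rangle+\tfrac14|\le\tfrac12\|b\|_{V^{-1}}+\tfrac18\qquad\text{for all }b=b_{j,u}.$$
In an accurate round,
$$\tfrac12\beta_t\|b\|_{V^{-1}}-\tfrac38\le U_t(b)\le\tfrac32\beta_t\|b\|_{V^{-1}}-\tfrac18.\tag{13}$$

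*B.2. Lengths of the stages.* Suppose that all rounds up to $t$ are accurate.

If $\varepsilon_jb$ is played in round $t$, its index is nonnegative, because the zero action is available. Hence
$$\|b\|_{V^{-1}}\ge1/(12\beta_t).\tag{14}$$
If stage $j$ has been played before, let $\bar b$ be the average of the vectors $b_{j,u}$ used. Then $V\succeq N_j\bar b\otimes\bar b$ and $\|b-\bar b\|\le2\gamma\Lambda$. So $\|b\|_{V^{-1}}\le N_j^{-1/2}+2\gamma\Lambda$. Together with (14), this shows that after round $t$,
$$N_j\le625\beta_t^2\qquad\text{for all }j.\tag{15}$$
Since $\sum_j2500\beta^2/\varepsilon_j^2<t_1$, no stage can remain unpassed beyond round $t_1$.

Now suppose that stage $j$ is passed in round $t$. By accuracy and the decay of the $\varepsilon_i$, the selected action has index at most $\varepsilon_j/8$. Hence $U_t(b_{j,u})\le1/8$, and (13) gives $\|b_{j,u}\|_{V^{-1}}\le1/\beta_t$. By Cauchy–Schwarz,
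$$V_{ff}:=\langle f,Vf\rangle\ge q^{2j}\beta_t^2.$$
Since $V_{ff}\le2$ up to round $t_0$, we have $t>t_0$, and so $\beta_t\ge\beta$. Also $V_{ff}=1+\sum_{i\le j}q^{2i}N_i$, where $N_i\le2500\beta^2$. Therefore, when stage $j$ is passed,
$$V_{ff}\ge q^{2j}\beta^2,\qquad N_j\ge\beta^2-q^{-2}-\frac{2500\beta^2}{q^2-1}\ge\frac{\beta^2}2.\tag{16}$$

*B.3. Every round is accurate.* Up to and including the round in which stage $J_0$ is passed, $M=0$. Then (1) gives $\|\hat\theta-\theta\|_V\le1/2$, so these rounds are accurate.

Consider that round or a later one, and assume that all earlier rounds are accurate. Let $j$ be the largest stage played before it. By (16),
$$V_{gg}\ge J_0/2,\qquad V_{ff}\ge q^{2j-2}\beta^2.$$
By (15), the $(f,g)$, $(f,\mathbb R^D)$ and $(g,\mathbb R^D)$ blocks of $V$ have norms
$$O(q^j\Lambda^2),\qquad O(q^j\gamma\Lambda^3),\qquad O(J_1\gamma\Lambda^3).$$
Let $\bar V=\operatorname{diag}(V_{ff},V_{gg},W)$. Since $W\succeq I$ and $J_1/\sqrt{J_0}\le3\gamma$, we obtain $\|\bar V^{-1/2}V\bar V^{-1/2}-I\|=O(\Lambda^{-5})$. Thus, for all vectors $a,a'$,
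$$\langle a,V^{-1}a'\rangle=\langle a,\bar V^{-1}a'\rangle+O(\Lambda^{-5})\|a\|_{V^{-1}}\|a'\|_{V^{-1}}.\tag{17}$$

The cap on the $s_i$ gives $|\langle f,M\rangle|\le0.02\sqrt{V_{ff}}$ and $|\langle g,M\rangle|=O(\gamma\Lambda)\sqrt{V_{gg}}$. Hence $\|M-S-\theta\|_{V^{-1}}\le0.4$. For any $b=b_{i,u}$, (17) also gives
$$|\langle b,V^{-1}S\rangle|\le\gamma\Lambda^4+O(\Lambda^{-2})\|b\|_{V^{-1}}.$$
Writing $\Pi$ for the projection onto $\mathbb R^D$, (1) and (17) give
$$\Pi\hat\theta=\xi+O(\Lambda^{-2}).\tag{18}$$
By (1), these three estimates show that the round is accurate. By induction, every round is accurate.

*B.4. The plays form a run.* Let $i$ be a non-idle stage. By (17),
$$\|b_{i,u}\|_{V^{-1}}^2\le2q^{2i}/V_{ff}+O(\Lambda^{-14}).$$
Once stage $i+1$ is passed, the right-hand side is at most $(50\beta)^{-2}$. Then (14) prevents stage $i$ from being played again up to round $t_1$. By that round stage $J$ has been passed, after which the right-hand side is $O(\Lambda^{-14})$. So stage $i$ is not played later either.

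Because of the idle stage between phases, each phase therefore ends before the next begins. All phases have ended when stage $J$ is passed. Property (R2) follows from (15) and (16).

For (R1), let $a_t=\varepsilon_jb$, and put
$$\tilde\theta=\hat\theta+\beta_tV^{-1}b/\|b\|_{V^{-1}}.$$
Every action satisfies $\langle a,\tilde\theta\rangle\le U_t(a)\le U_t(a_t)=\langle a_t,\tilde\theta\rangle$. So the selected $u$ maximises $\langle u,\Pi\tilde\theta\rangle$ over its menu. By (14) and (17),
$$\|\Pi(\tilde\theta-\hat\theta)\|\le12\beta_t^2\gamma\Lambda+O(\beta_t\Lambda^{-5}).$$
With (18), this gives $\|\Pi\tilde\theta-\xi\|\le1/\Lambda$.

For (R3), $\zeta$ is a bounded martingale, so its final value has mean zero. Let $s_j'$ be the total that stage $j$ would have if its Brownian motions were stopped only at time one or by the cap on $|s_j|$. Within a phase, the $s_j'$ are independent of each other and of the past. They are symmetric and bounded by $\beta$, and by Brownian scaling have variance at least $c\beta^2$.

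By (16), all noisy plays of a stage occur before it is passed. On a miss, therefore, $s_j=s_j'$ throughout the phase, and the partial sums $\gamma\sum s_j'$ never leave $(\zeta_-,\zeta_+)$. Stop these sums at their first exit. The stopped sum has absolute value at most $2(\zeta_+-\zeta_-)$. Its second moment is at least $2c\omega$ times the probability of no exit. This proves (R3).

Finally, $a_\star$ cannot be played before the round in which stage $J$ is passed. From that round on, $(W,S)$ is the final state of the run. By (17) and (18),
$$U_t(-e_1)\le-\langle e_1,\xi\rangle+\Lambda^{-1}+2\beta_n\|e_1\|_{W^{-1}}.$$
Under (6) this is negative, so LinUCB prefers the zero action to $a_\star$ in every remaining round up to $n$. ∎
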